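# A short proof of exponential stability for time-varying networks of telegrapher's equations and difference-delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baratchart, Fueyo, Lebeau and Pomet proved that a network of lossless transmission lines with dissipative time-varying couplings is exponentially stable in $C^0$ and in every $L^p$, $1\le p\le\infty$. They obtained a companion result for difference-delay systems. Their argument establishes $L^2$ stability and then shows that stability does not depend on $p$. We prove both results, under the same assumptions, without either step. One finite telescoping sum bounds the solution pointwise by translates of its initial condition. This settles all the norms at once, with explicit constants.

## 1. Introduction

In a circuit working at microwave frequencies, the wires behave as transmission lines. Linearizing such a circuit about a periodic regime and keeping its high-frequency part leads to telegrapher's equations coupled through time-dependent boundary conditions. For the linearization to be relevant, voltages and currents must decay in the supremum norm. The natural hypothesis on the couplings, however, is that they dissipate energy, which is a quadratic quantity.

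Baratchart, Fueyo, Lebeau and Pomet [1] showed that dissipativity is nevertheless sufficient. They first prove $L^2$ stability, either with an energy functional or by adapting an integral estimate of Coron and Nguyen [5]. They reach the other norms through a theorem stating that exponential stability of a linear difference-delay system is independent of $p$. That theorem is essentially due to Chitour, Mazanti and Sigalotti [4], and it is still the tool used in later work on periodic systems [2]. We know of no earlier proof of the result of [1] that avoids it.

Other approaches leave the same gap between the two norms. For constant coefficients and several delays, the Lyapunov functionals of [6] give $L^2$ decay, and spectral results are invoked to get pointwise decay. Direct estimates in the supremum norm usually require contraction for a weighted maximum norm; see [3] and the account in [5]. Dissipativity does not provide this.

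The contribution of this note is a direct proof. Dissipativity gives an inequality between the waves at time $t$ and the waves at the times $t-r_1,\dots,t-r_m$, where the $r_j$ are the delays. We fix $t$ and add up this inequality over the times $t-n_1r_1-\dots-n_mr_m$, with geometric weights. The sum telescopes, and what remains is a pointwise bound on the solution.

Several ingredients are borrowed. The wave variables are classical and are used in [1]. Our cancellation is a discrete counterpart of the one obtained by integrating in time in [5, Lemma 3.2] and [1, §4.4]. Past times are indexed by multi-integers in [4]. Finally, summing a block-diagonal energy over a lattice is a familiar device for Roesser's model of two-dimensional filters [7, 8]. What we add is the observation that this device, applied at each fixed $t$, replaces both halves of the earlier proof.

Section 2 describes the systems, Section 3 states the results, and Section 4 contains the proofs. No result from the references is used in them.

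## 2. Problem statement

We write $\|\cdot\|$ for the Euclidean norm and the associated matrix norm, and $^*$ for transposition. The set $\mathbb N$ contains $0$. For $n\in\mathbb N^m$ and $r\in\mathbb R^m$, we put $|n|=\sum_j n_j$ and $n\cdot r=\sum_j n_jr_j$.

### 2.1. The network and its solutions

Let $\Omega=(0,\infty)\times(0,1)$. For $1\le k\le N$, the voltage and current in line $k$ satisfy

$$
C_k\,\partial_t v_k=-\partial_x i_k,\qquad L_k\,\partial_t i_k=-\partial_x v_k\qquad\text{in }\Omega, \tag{1}
$$

where $L_k,C_k>0$. Set $\tau_k=\sqrt{L_kC_k}$ and $K_k=\sqrt{C_k/L_k}$. With $v=(v_k)$ and $i=(i_k)$, the lines are coupled by

$$
\mathbf V(t)=\mathbf A(t)\,\mathbf I(t)\ \text{ for a.e. }t>0,\qquad
\mathbf V(t)=\begin{pmatrix}v(t,0)\\ v(t,1)\end{pmatrix},\quad
\mathbf I(t)=\begin{pmatrix}-i(t,0)\\ i(t,1)\end{pmatrix}. \tag{2}
$$

This covers any graph, since the conditions at the individual nodes form blocks of $\mathbf A$ after a permutation of the coordinates.

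**Assumption 2.1 (dissipativity).** The map $\mathbf A:[0,\infty)\to\mathbb R^{2N\times2N}$ is measurable and essentially bounded. For some $\alpha>0$, it satisfies $\mathbf A(t)+\mathbf A(t)^*\ge\alpha\,Id$ almost everywhere.

As in [1], a *solution* consists of functions $v_k,i_k\in L^1_{loc}(\overline\Omega)$ that satisfy (1) as distributions and satisfy (2). The boundary values of such a function $h$ are the limits, as $\varepsilon\to0^+$, of

$$
\frac1\varepsilon\int_0^\varepsilon h(t,y)\,dy\qquad\text{and}\qquad\frac1\varepsilon\int_{1-\varepsilon}^1h(t,y)\,dy .
$$

Its value at a given time $t\ge0$ is the limit of $\frac1\varepsilon\int_0^\varepsilon h(t+s,x)\,ds$. For functions continuous on $\overline\Omega$, these are the ordinary values. The state at time $t$ is $U(t)=(v(t,\cdot),i(t,\cdot))$.

### 2.2. Travelling waves

We recall d'Alembert's formula in this setting.

**Proposition 2.2.** *For every solution, there are functions $f_k,g_k\in L^1_{loc}((-\tau_k,\infty))$ such that*

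$$
\begin{aligned}
K_k^{1/2}v_k(t,x)+K_k^{-1/2}i_k(t,x)&=f_k(t-\tau_kx),\\
K_k^{1/2}v_k(t,x)-K_k^{-1/2}i_k(t,x)&=g_k\bigl(t-\tau_k(1-x)\bigr).
\end{aligned} \tag{3}
$$

*For each $t\ge0$ these identities hold for a.e. $x$. For $x\in\{0,1\}$ they hold for a.e. $t>0$.*

*Proof.* Call the left-hand sides $a_k$ and $b_k$. Since $C_k=\tau_kK_k$ and $L_k=\tau_k/K_k$, system (1) becomes

$$
\tau_k\partial_ta_k+\partial_xa_k=0,\qquad \tau_k\partial_tb_k-\partial_xb_k=0 .
$$

In the coordinates $(s,x)=(t-\tau_kx,x)$, the first equation reads $\partial_xa_k=0$ on a convex open set. Hence $a_k$ agrees a.e. with a locally integrable function of $s\in(-\tau_k,\infty)$. The same argument applies to $b_k$, with $1-x$ in place of $x$. So (3) holds a.e. in $\Omega$.

By Fubini's theorem, the averages of $a_k$ and $b_k$ defined in Section 2.1 are then one-sided averages of $f_k$ and $g_k$. Lebesgue's differentiation theorem gives the last two assertions. $\square$

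### 2.3. Difference-delay systems

We also consider the system

$$
z(t)=\sum_{j=1}^MD_j(t)\,z(t-\eta_j)\qquad\text{for a.e. }t>0, \tag{4}
$$

where $0<\eta_1<\dots<\eta_M$ and $D_j\in L^\infty([0,\infty),\mathbb R^{d\times d})$. A solution is a measurable function $z:[-\eta_M,\infty)\to\mathbb R^d$ satisfying (4). Repeated delays are allowed in [1], but the hypotheses there bear on the system in which terms with equal delays have been merged. Taking the delays distinct therefore loses nothing.

### 2.4. Notions of stability

**Definition 2.3.** Let $1\le p\le\infty$. The network (1)–(2), respectively system (4), is *$L^p$ exponentially stable* if there are $C,\gamma>0$ such that every solution with initial condition in $L^p$ satisfies, for all $t\ge0$,

$$
\|U(t)\|_{L^p(0,1)}\le Ce^{-\gamma t}\|U(0)\|_{L^p(0,1)},
$$

respectively

$$
\|z\|_{L^p(t-\eta_M,t)}\le Ce^{-\gamma t}\|z\|_{L^p(-\eta_M,0)}.
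$$

It is *$C^0$ exponentially stable* if the same holds for continuous solutions and the supremum norm.

Well-posedness is treated in [1, §2]. We do not need it, because our estimates apply to every solution.

## 3. Results

### 3.1. The known stability theorems

The following two statements form the main result of [1, §3.2].

**Theorem 3.1.** *If Assumption 2.1 holds, then the network (1)–(2) is $L^p$ exponentially stable for every $p\in[1,\infty]$, and it is $C^0$ exponentially stable.*

**Theorem 3.2.** *Suppose that system (4) has the following two properties.*

1. *There is a partition $\{1,\dots,d\}=\mathcal I_1\cup\dots\cup\mathcal I_M$ such that the columns of $D_j$ with index outside $\mathcal I_j$ vanish identically.*
2. *There is $\nu<1$ such that $\bigl\|\sum_jD_j(t)\bigr\|\le\nu$ for a.e. $t>0$.*

*Then (4) is $L^p$ exponentially stable for every $p\in[1,\infty]$, and it is $C^0$ exponentially stable.*

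In [1], the $C^0$ assertions are made for continuous coefficients. That assumption ensures that compatible continuous data yield continuous solutions, but it plays no part in the estimates.

### 3.2. A pointwise estimate

We deduce both theorems from the next one.

**Theorem 3.3.** *Let $0<\nu<1$, $r\in(0,\infty)^m$ and $T=\max_jr_j$. Let $z=(z_1,\dots,z_m)$ be measurable on $[-T,\infty)$, each block $z_j$ taking values in a Euclidean space, so that $\|z\|^2=\sum_j\|z_j\|^2$. Assume that*

$$
\|z(t)\|^2\le\nu^2\sum_{j=1}^m\|z_j(t-r_j)\|^2\qquad\text{for a.e. }t>0. \tag{5}
$$

*Let $\phi$ equal $z$ on $[-T,0]$ and vanish elsewhere on $\mathbb R$. Then*

$$
\|z(t)\|^2\le\sum_{n\in\mathbb N^m}\nu^{2|n|}\,\|\phi(t-n\cdot r)\|^2\qquad\text{for a.e. }t\ge-T. \tag{6}
$$

*Consequently, if $\gamma>0$ and $\nu e^{\gamma T}<1$, then for all $p\in[1,\infty]$ and all $t\ge0$,*

$$
\|z\|_{L^p(t-T,t)}\le e^{-\gamma(t-T)}\Bigl(\prod_{j=1}^m\frac1{1-\nu e^{\gamma r_j}}\Bigr)\|z\|_{L^p(-T,0)}. \tag{7}
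$$

The point of (6) is that each multi-index is counted once. One could instead iterate (5), using $\|z_j\|\le\|z\|$. Each $n$ would then be counted once for every increasing lattice path from $0$ to $n$, and decay would follow only for $m\nu^2<1$.

**Remark 3.4 (comparison with the earlier proof).** After the passage to travelling waves, the shortest route to Theorem 3.1 in [1, §§4.4–4.5] has four steps:

1. prove $L^2$ decay;
2. represent the solution through matrix coefficients indexed by the sums of delays;
3. bound each coefficient by testing on data concentrated near its Lebesgue points;
4. count the coefficients that contribute at a given time.

Theorem 3.2 is then obtained in [1, §4.6] by realizing (4) as a network, using a Cayley transform and extra coordinates. Section 4.1 below replaces the four steps, and the realization is no longer needed. We neither use nor reprove the fact that stability of a *general* system (4) is independent of $p$.

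## 4. Proofs

### 4.1. Proof of Theorem 3.3

Extend $z$ by zero to $(-\infty,-T)$. For all real $s$ outside a null set $Z$, we have

$$
\sum_{j=1}^m\Bigl(\|z_j(s)\|^2-\nu^2\|z_j(s-r_j)\|^2\Bigr)\le\|\phi(s)\|^2. \tag{8}
$$

Indeed, this is (5) when $s>0$, and it is trivial when $s\le0$ because then $z(s)=\phi(s)$.

Fix $t$ outside the null set $\bigcup_{n\in\mathbb N^m}(Z+n\cdot r)$, and put

$$
E_j(n)=\nu^{2|n|}\,\|z_j(t-n\cdot r)\|^2,\qquad n\in\mathbb N^m .
$$

Only finitely many of these numbers are nonzero, since the $r_j$ are positive. Write (8) at $s=t-n\cdot r$ and multiply by $\nu^{2|n|}$. With $e_1,\dots,e_m$ the canonical basis of $\mathbb R^m$, this gives

$$
\sum_{j=1}^m\bigl(E_j(n)-E_j(n+e_j)\bigr)\le\nu^{2|n|}\,\|\phi(t-n\cdot r)\|^2 .
$$

Now sum over $n\in\mathbb N^m$. The $j$-th term on the left telescopes in the variable $n_j$:

$$
\sum_{n}\bigl(E_j(n)-E_j(n+e_j)\bigr)=\sum_{n:\;n_j=0}E_j(n)\;\ge\;E_j(0)=\|z_j(t)\|^2 .
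$$

Adding over $j$ proves (6). Different multi-indices may give the same time $t-n\cdot r$, but this does not affect the computation.

To obtain (7), let $t\ge0$ be arbitrary. If $s>t-T$ and $\phi(s-n\cdot r)\ne0$, then $n\cdot r\ge s>t-T$, so that $1\le e^{-\gamma(t-T)}e^{\gamma\,n\cdot r}$. Since the $\ell^2$ norm is at most the $\ell^1$ norm, (6) gives

$$
\|z(s)\|\le e^{-\gamma(t-T)}\sum_{n\in\mathbb N^m}\nu^{|n|}e^{\gamma\,n\cdot r}\,\|\phi(s-n\cdot r)\|\qquad\text{for a.e. }s\in(t-T,t). \tag{9}
$$

Take the $L^p(t-T,t)$ norm and use the triangle inequality. Each translate of $\phi$ has norm at most $\|z\|_{L^p(-T,0)}$, and

$$
\sum_{n\in\mathbb N^m}\nu^{|n|}e^{\gamma\,n\cdot r}=\prod_{j=1}^m\frac1{1-\nu e^{\gamma r_j}} .
$$

This proves (7). $\square$

### 4.2. Proof of Theorem 3.1

Take a solution, and let $f_k,g_k$ be as in Proposition 2.2. Put $T=\max_k\tau_k$ and $z=(z_1,\dots,z_N)$, where $z_k=(f_k,g_k)$ is extended by zero to $[-T,-\tau_k]$. Define

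$$
\mathbf K=\operatorname{diag}(K_1,\dots,K_N,K_1,\dots,K_N),\qquad w_\pm=\mathbf K^{1/2}\mathbf V\pm\mathbf K^{-1/2}\mathbf I .
$$

By (3) at $x=0$ and $x=1$, the entries of $w_-(t)$ are the $f_k(t)$ and $g_k(t)$, while those of $w_+(t)$ are the $g_k(t-\tau_k)$ and $f_k(t-\tau_k)$. Hence, for a.e. $t>0$,

$$
\|w_-(t)\|^2=\|z(t)\|^2,\qquad\|w_+(t)\|^2=\sum_{k=1}^N\|z_k(t-\tau_k)\|^2 .
$$

Choose $\beta>\sqrt{2\alpha}$ such that $\|\mathbf K^{1/2}\mathbf A(t)+\mathbf K^{-1/2}\|\le\beta$ almost everywhere. Then $\|w_+\|\le\beta\|\mathbf I\|$ by (2), and dissipativity gives

$$
\|w_+\|^2-\|w_-\|^2=4\langle\mathbf A\mathbf I,\mathbf I\rangle\ge2\alpha\|\mathbf I\|^2\ge\frac{2\alpha}{\beta^2}\|w_+\|^2 .
$$

This is (5), with $m=N$, $r_k=\tau_k$ and $\nu=(1-2\alpha/\beta^2)^{1/2}\in(0,1)$. Therefore (7) holds.

It remains to return to $U$. By (3), the state $U(t)$ and the restrictions of the $z_k$ to $(t-\tau_k,t)$ determine one another through a constant invertible matrix and affine changes of variable with slopes $\pm\tau_k$. So there is a constant $c$, depending only on $N$ and the $L_k,C_k$, such that

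$$
\|U(t)\|_{L^p(0,1)}\le c\,\|z\|_{L^p(t-T,t)},\qquad\|z\|_{L^p(-T,0)}\le c\,\|U(0)\|_{L^p(0,1)} .
$$

The second inequality uses the extension by zero. Together with (7), these give $L^p$ exponential stability, with constants independent of $p$. For continuous solutions, the case $p=\infty$ is $C^0$ exponential stability. $\square$

### 4.3. Proof of Theorem 3.2

We may assume $\nu>0$. Let $P_j$ be the orthogonal projection onto the coordinates in $\mathcal I_j$, and let $D=\sum_jD_j$. Property 1 says that $D_j=DP_j$, so (4) reads

$$
z(t)=D(t)\sum_{j=1}^MP_jz(t-\eta_j).
$$

The terms of this sum are mutually orthogonal. Property 2 therefore gives (5), with $m=M$, $z_j=P_jz$ and $r_j=\eta_j$. Inequality (7) is the required $L^p$ estimate, and $p=\infty$ again covers continuous solutions. $\square$

**Remark 4.1 (the optimal rate).** The limiting rate $\gamma_*=T^{-1}\ln(1/\nu)$ can also be reached in Theorem 3.3. Group the blocks that have the same delay, so that $r_1<\dots<r_m=T$. Inequality (9) remains true for $\gamma=\gamma_*$, and only indices with $t-T<n\cdot r<t+T$ contribute to it. Once $n_1,\dots,n_{m-1}$ are fixed, this leaves at most two values of $n_m$. Since $\nu e^{\gamma_*r_m}=1$, inequality (7) holds at $\gamma=\gamma_*$ with the factor $j=m$ replaced by $2$. No better rate follows from (5), as shown by the solution $z(t)=\nu^{t/T}$ of $z(t)=\nu z(t-T)$.

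## References

[1] L. Baratchart, S. Fueyo, G. Lebeau and J.-B. Pomet, *Sufficient stability conditions for time-varying networks of telegrapher's equations or difference-delay equations*, SIAM J. Math. Anal. 53 (2021), 1831–1856; arXiv:1911.13003.

[2] L. Baratchart, S. Fueyo and J.-B. Pomet, *Exponential stability of linear periodic difference-delay equations*, arXiv:2201.12066.

[3] G. Bastin, J.-M. Coron and A. Hayat, *Global boundary stabilization of 1d systems of scalar conservation laws*, arXiv:2604.05054.

[4] Y. Chitour, G. Mazanti and M. Sigalotti, *Stability of non-autonomous difference equations with applications to transport and wave propagation on networks*, Netw. Heterog. Media 11 (2016), 563–601; arXiv:1504.01116.

[5] J.-M. Coron and H.-M. Nguyen, *Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: sharp conditions through an approach via time-delay systems*, SIAM J. Math. Anal. 47 (2015), 2220–2240; arXiv:1403.1747.

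[6] S. Damak, M. Di Loreto, W. Lombardi and V. Andrieu, *Stability analysis for a class of linear systems governed by difference equations*, arXiv:1312.7210.

[7] N. G. El-Agizi and M. M. Fahmy, *Two-dimensional digital filters with no overflow oscillations*, IEEE Trans. Acoust. Speech Signal Process. 27 (1979), 465–469.

[8] R. P. Roesser, *A discrete state-space model for linear image processing*, IEEE Trans. Automat. Control 20 (1975), 1–10.
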